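\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newenvironment{rmk}{\medskip\noindent{\bf Remark.}}{\hfill$\diamondsuit$\medskip}
\DeclareMathOperator{\tr}{tr}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\CP{\mathbb{CP}}
\def\mass{\mathfrak{m}}

\begin{document}

\title{Negative Mass, Blow-Ups, and\\ Symplectic Geometry in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hein and LeBrun proved the positive mass theorem for K\"ahler manifolds by showing that the topological term in their mass formula is non-negative. LeBrun then showed that, in real dimension $4$, this sign is forced by symplectic topology alone. We prove that the corresponding assertion is false in every dimension $2m\geq 6$, by constructing asymptotically Euclidean almost-K\"ahler manifolds of positive Hermitian scalar curvature and negative mass. The key step is a way of blowing up tori of negative symplectic area. It also shows that the unit sphere in $\CC^m$ has symplectic fillings of arbitrarily large volume, and that \emph{every} compact symplectic manifold of dimension at least $6$ can be blown up and deformed until all the numbers $c_1^j\cdot[\omega]^{m-j}$ are positive. In particular, the theorem of Liu and Ohta--Ono, that positive total Hermitian scalar curvature implies uniruledness, already fails in dimension $6$.
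\end{abstract}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $2m\geq 4$. We call it \emph{asymptotically locally Euclidean} (ALE) if its scalar curvature $s$ is integrable, and if the complement of a compact set is identified with $(\RR^{2m}-\text{ball})/\varGamma$ in such a way that $g_{ij}-\delta_{ij}=O(|x|^{1-m-\delta})$ for some $\delta>0$, with each derivative decaying one order faster. Here $\varGamma$ is a finite group of rotations acting freely on the sphere. When $\varGamma$ is trivial, $(M,g)$ is \emph{asymptotically Euclidean} (AE). The \emph{mass} is the limit
$$
\mass(M,g)=\lim_{r\to\infty}\frac{(m-1)!}{4(2m-1)\pi^m}\int_{S_r/\varGamma}\left[g_{ij,i}-g_{ii,j}\right]\mathbf{n}^j\,d\mathfrak{a}
$$
of flux integrals over large coordinate spheres.

Now suppose that $g$ is \emph{almost-K\"ahler}, so that $g=\omega(\cdot,J\cdot)$ for a symplectic form $\omega$ and a compatible almost-complex structure $J$. The scalar curvature of its canonical Hermitian connection is the \emph{Hermitian scalar curvature}
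$$s_H=s+{\textstyle\frac14}|\nabla J|^2,$$
which reduces to $s$ in the K\"ahler case; see \cite{ad}. If $s_H$ is also integrable, then
\begin{equation}\label{mass}
\mass(M,g)=-\frac{c_1\cdot[\omega]^{m-1}}{(2m-1)\pi^{m-1}}+\frac{(m-1)!}{4(2m-1)\pi^m}\int_M s_H\,dv_g .
\end{equation}
Products of classes in $H^2(M)$ are evaluated here using the natural isomorphism $H^2_c(M)\cong H^2(M)$ of real cohomology groups. Formula \eqref{mass} is due to Hein and LeBrun \cite{hl} for K\"ahler metrics, and to Ghosh \cite{ghosh} in general. Its first term depends only on the symplectic structure.

That term can be negative when $\varGamma\neq\{1\}$, as LeBrun's examples \cite{lpa} show. An AE K\"ahler manifold, however, always satisfies
\begin{equation}\label{sign}
c_1\cdot[\omega]^{m-1}\leq 0,
\end{equation}
because its canonical class is represented by a compact effective divisor. This is the source of the positive mass theorem and the Penrose-type inequality of \cite{hl}. LeBrun \cite{leb} later deduced the four-dimensional case of \eqref{sign} from McDuff's classification \cite{mcrules} of rational symplectic $4$-manifolds, and Ghosh \cite{ghosh} carried this argument over to almost-K\"ahler $4$-manifolds. One is thus led to ask whether \eqref{sign}, and with it the K\"ahler positive mass theorem, is a fact of symplectic geometry in all dimensions.

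The question has a well-known compact counterpart. On a compact symplectic manifold, the integral of $s_H$ is a positive multiple of $c_1\cdot[\omega]^{m-1}$. If this number is positive, the manifold is uniruled when $m=2$, by work of Liu \cite{liu} and Ohta--Ono \cite{oo} based on Taubes' theory. The same is true when $\omega$ is a K\"ahler form on a projective manifold \cite{bdpp}. On the other hand, Wu \cite{wu} has recently found aspherical symplectic manifolds with $c_1\cdot[\omega]^{m-1}>0$ in all dimensions $2m\geq 10$. These global examples do not address \eqref{sign}. As far as we know, the AE question has remained open in every dimension above $4$, and the compact one in dimension $6$.

We will answer both questions, for all $m\geq 3$, by one construction inside an arbitrarily small ball. After blowing up two points and a number of tori, and deforming the symplectic form, we can make all of the numbers $c_1^j\cdot[\omega]^{m-j}$ as large as we like (Theorem \ref{main}). It follows that there are AE almost-K\"ahler manifolds with $s_H>0$ and any prescribed negative mass (Theorem \ref{negative}). It also follows that the unit sphere has symplectic fillings of unbounded volume (Corollary \ref{volume}), and that every compact symplectic manifold of dimension at least $6$ is symplectically birational to one with $s_H>0$ (Theorem \ref{compact}). None of this conflicts with the Riemannian positive mass theorem, whose hypothesis $s\geq 0$ is stronger than $s_H\geq 0$.

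The reason for the failure of \eqref{sign} is that an exceptional divisor can acquire negative volume under a symplectic deformation. To bring this about, we keep a $2$-form non-degenerate by means of a term that pairs the directions along a torus with two directions normal to it. Such a term is the basis of McDuff's non-Hamiltonian circle action \cite{mcmoment} and of Karshon's non-log-concave Duistermaat--Heckman measure \cite{karshon}. We combine it with a version of the inflation procedure of Lalonde and McDuff \cite{lm}. The essential new point is Lemma \ref{uniform}, which allows the inflation to continue indefinitely without taking up more room in these two normal directions.

\section{Some Symplectic Bundles over the Torus}\label{model}

In this section and the next, we fix $m\geq 3$ and set
$$n=m-2,\qquad k=m-1.$$
Let $T=\RR^2/\ZZ^2$, with coordinates $q_1,q_2$ and area form $\sigma=dq_1\wedge dq_2$. Write $S^1=\RR/\ZZ$, and let $Q\to T$ be a principal $S^1$-bundle with a connection form $\vartheta$ such that $d\vartheta=k\sigma$.

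Suppose that $S^1$ acts on an oriented $(2n+2)$-manifold $F$, with generator $\xi$. Let $\tau$ be an invariant closed $2$-form on $F$, possibly degenerate, with a moment map $\mu$, so that $\xi\lrcorner\,\tau=-d\mu$. Let $p=p_1+ip_2$ be an invariant complex-valued function on $F$, and set $\nu=dp_1\wedge dp_2$. For any constant $\Lambda>0$, the closed form
\begin{equation}\label{ansatz}
\Omega=\tau+d(\mu\vartheta)+\Lambda\,(dp_1\wedge dq_2+dp_2\wedge dq_1)
\end{equation}
descends from $Q\times F$ to the $2m$-manifold $Q\times_{S^1}F$. Its first two terms constitute the usual coupling form \cite[Chapter 6]{ms}. If we split the tangent bundle using the connection, they become $\tau+k\mu\sigma$, and therefore
\begin{equation}\label{top}
\frac{\Omega^m}{m!}=\sigma\wedge\left(k\mu\,\frac{\tau^{n+1}}{(n+1)!}+\Lambda^2\,\nu\wedge\frac{\tau^n}{n!}\right).
\end{equation}
Wherever $\nu\wedge\tau^n>0$, we define a function $\kappa$ by
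$$\tau^{n+1}=(n+1)\,\kappa\;\nu\wedge\tau^n .$$
At such points, \eqref{top} is positive precisely when
\begin{equation}\label{test}
\Lambda^2+k\mu\kappa>0.
\end{equation}

Our first example has fiber $\CC\times\CC^n$, with coordinates $(p,w)$, where the circle acts on $w$ by scalar multiplication. Let $h=\pi|w|^2$, and let $\theta$ be the Hopf connection form on $\CC^n-\{0\}$, normalized by $\theta(\xi)=1$. Thus $d(h\theta)$ is the Euclidean symplectic form of $\CC^n$. Given $a\in\RR$, we take $\tau=d(h\theta)$ and $\mu=h-a$. Then $\kappa=0$, so \eqref{ansatz} defines a symplectic form
$$\Omega^\flat_a=\Omega^\flat_0-ak\sigma\qquad\text{on}\qquad W=Q\times_{S^1}(\CC\times\CC^n).$$
The zero section $T\subset W$ has area $-ak$. It is isotropic when $a=0$, and its symplectic normal bundle is then $Q\times_{S^1}\CC^n$, which has degree $-nk$. For $z\in\CC$ and $\eta>0$, the map $\Phi_{z,\eta}(p,w)=(z+\eta p,\sqrt{\eta}\,w)$ of $W$ satisfies
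\begin{equation}\label{scale}
\Phi_{z,\eta}^*\,\Omega^\flat_{\eta a}=\eta\,\Omega^\flat_a .
\end{equation}

We want to blow up $T$ when $a$ is large and positive. From now on, let $F$ be the complex blow-up of $\CC\times\CC^n$ at the origin, and let $\widetilde W=Q\times_{S^1}F$. Let $A$ and $H$ be the proper transforms of the axis $\{w=0\}$ and of the hyperplane $\{p=0\}$. The holomorphic function $p$ on $F$ is a submersion except along the intersection $Z$ of $H$ with the exceptional divisor. On $F-H$, we have holomorphic coordinates $(p,u)$, where $u=w/p$.

Set $\varrho=|p|^2+|w|^2$ and $\lambda=\frac12(p_1\,dp_2-p_2\,dp_1)$. Choose $f(\varrho)$ so that $\pi\varrho f$ has positive derivative, equals $1+\pi\varrho$ near $\varrho=0$, and equals $\pi\varrho$ for $\varrho\geq 1$. Then
$$\omega_F=d\left[f\,(\lambda+h\theta)\right]$$
is a $\mathbf{U}(n+1)$-invariant K\"ahler form on $F$ which is Euclidean for $\varrho\geq1$. Its moment map is
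$$\mu=fh=(\pi\varrho f)\,\frac{|w|^2}{\varrho}.$$
Thus $\mu\geq 0$, with equality exactly on $A$, while $\mu\geq1$ on $H$ and $\mu=1$ on $Z$. On each fiber of $p$ in $F-H$, moreover, $\mu$ is a function of $|u|^2$ with positive derivative.

Let $\zeta(\varrho)$ be a cut-off function which is $1$ for $\varrho\leq3$ and $0$ for $\varrho\geq4$, and set
$$\tau_0=\omega_F-d\left[(1-\zeta)\lambda\right].$$
This form equals $\omega_F$ for $\varrho\leq 3$, and equals $d(h\theta)$ for $\varrho\geq4$. It has the same moment map as $\omega_F$, and the same restriction to the fibers of $p$.

We now inflate $\tau_0$ along $A$. Choose a smooth radial function $b(p)\geq0$ which is positive for $|p|\leq2$, is supported in $|p|<3$, and satisfies $\int_\CC b\nu=1$. Then $b\nu=d\gamma$ for a smooth $1$-form $\gamma$ on $\CC$ which equals $\frac1{2\pi}d\arg p$ for $|p|\geq3$. Since $\theta-\frac1{2\pi}d\arg p$ is the Hopf connection form in the variable $u$, the form
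$$\theta'=\theta-{\textstyle\frac1{2\pi}}\,d\arg p+\gamma$$
is smooth on $F-(A\cup H)$. It agrees with $\theta$ for $|p|\geq3$, and
$$d\theta'=\omega_{FS}+b\nu .$$
Here $\omega_{FS}\geq0$ is the pull-back of the Fubini--Study form by the holomorphic map $[w]:F-A\to\CP_{n-1}$, normalized so that it extends $d\theta$; it is zero when $n=1$. Let $\chi$ be a smooth non-increasing function which is $1$ on $(-\infty,\frac14]$ and $0$ on $[\frac12,\infty)$. For $t\geq0$, set
$$\tau_t=\tau_0+t\left(\omega_{FS}-d[\chi(\mu)\theta']\right),\qquad \mu_t=\mu-t\chi(\mu).$$
The form in parentheses equals $\omega_{FS}$ near $H$ and $-b\nu$ near $A$. Hence $\tau_t$ is a smooth invariant closed form on all of $F$, and $\mu_t$ is a moment map for it.

\begin{lem}\label{uniform}
For every $t\geq0$, one has $\nu\wedge\tau_t^n>0$ on $F-Z$. The corresponding functions $\kappa_t$ satisfy
$$\mu_t\kappa_t\geq-C_0$$
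on $F-Z$, for a constant $C_0$ which is independent of $t$.
\end{lem}

\begin{proof}
On the fibers of $p$ in $F-(Z\cup A)$, the difference $\tau_t-\omega_F$ restricts to
$$t(1-\chi)\,\omega_{FS}-t\chi'\,d\mu\wedge\theta',$$
and near $A$ it restricts to zero. Both terms are non-negative $(1,1)$-forms, because $\chi'\leq0$ and $\mu$ increases with $|u|$. Thus $\tau_t$ is positive on $\ker dp$, which proves the first claim.

Next, consider the dense open set where $p\neq0$ and $w\neq0$. Here $\varrho$ is a smooth function of $(p_1,p_2,\mu)$, and $\tau_0=d(\mu\theta)+d[(f-1+\zeta)\lambda]$. We may therefore write
$$\tau_0=\mu\,\omega_{FS}+d\mu\wedge(\theta+\alpha_0)+K\nu,$$
where $K$ is a function and $\alpha_0$ is a pointwise linear combination of $dp_1$ and $dp_2$. Since $\theta'-\theta$ is also such a combination, it follows that
$$\tau_t=(\mu+t-t\chi)\,\omega_{FS}+(1-t\chi')\,d\mu\wedge(\theta+\alpha_t)+(K-t\chi b)\,\nu$$
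for some $\alpha_t$ of the same kind. The sum of the first two terms has rank $2n$, so $\kappa_t=K-t\chi b$. By continuity,
\begin{equation}\label{kappa}
\kappa_t=\kappa_0-t\chi(\mu)\,b\qquad\text{on } F-Z.
\end{equation}

The function $\kappa_0$ is continuous on $F-Z$, positive for $\varrho\leq3$, and zero for $\varrho\geq4$. Hence $\mu\kappa_0$ is bounded below. This deals with the region $\mu\geq\frac12$, where $\mu_t\kappa_t=\mu\kappa_0$.

The closed region $\mu\leq\frac12$ is disjoint from $Z$, and there $\kappa_0$ is supported in a compact set on which $b>0$. So $|\kappa_0|\leq C_1b$ in this region, for some constant $C_1$. Where $b=0$, we conclude that $\kappa_t=0$. Where $b>0$, equation \eqref{kappa} gives
$$\mu_t\kappa_t=b\,(t\chi-\mu)\left(t\chi-\frac{\kappa_0}{b}\right)\geq-\frac b4\left(\mu-\frac{\kappa_0}b\right)^2\geq-(C_1+1)^2\sup b,$$
and the lemma follows.
\end{proof}

We will also need the form
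$$\tau^\flat=d(h\theta+\zeta\lambda)$$
on $\CC\times\CC^n$, whose blow-up is $\tau_0$. Its moment map is $h$, and its $\kappa$-function is the compactly supported function $\kappa^\flat=\zeta+\zeta'|p|^2$. We now fix $\Lambda$, once and for all, so that
\begin{equation}\label{Lambda}
\Lambda^2>kC_0\qquad\text{and}\qquad\Lambda^2>k\sup|h\kappa^\flat| .
\end{equation}
Let $\Omega_t$ be the form on $\widetilde W$ obtained by substituting $(\tau_t,\mu_t,p)$ into \eqref{ansatz}. Let $\varpi_t:\widetilde W\to W$ be the fiberwise blow-down, followed by the radial diffeomorphism of the $\CC^n$ factor which replaces $h$ by
$$\hat h=h+t-t\chi(h).$$
This diffeomorphism is the identity near $w=0$, and $\varpi_0$ is just the blow-down.

\begin{prop}\label{local}
For every $t\geq0$, the form $\Omega_t$ is symplectic, and a projective line in the exceptional divisor of a fiber $F$ has area $t+1$. The map
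$$\varpi_t:(\widetilde W,\Omega_t)\to(W,\Omega^\flat_t)$$
is a symplectomorphism over the complement of the compact set
$$\mathcal B_t=\{\,|p|\leq3,\ h\leq t+4\pi\,\}\subset W .$$
\end{prop}

\begin{proof}
Away from $Z$, non-degeneracy follows from \eqref{test}, Lemma \ref{uniform}, and \eqref{Lambda}. At points of $Z$ we have $\nu=0$, $\mu_t=1$, and $\tau_t=\omega_F+t\omega_{FS}>0$, so \eqref{top} is positive there too. The area of an invariant line joining $A$ to $Z$ is the difference $1-(-t)$ of the values of $\mu_t$ at its poles.

Finally, suppose that $|p|>3$ or $h>4\pi$. Then $\varrho>4$, and either $\theta'=\theta$ or $\chi(\mu)=0$. Hence $\tau_t=d(\hat h\theta)$ and $\mu_t=\hat h-t$, which says that $\Omega_t=\varpi_t^*\Omega^\flat_t$.
\end{proof}

\section{Blowing Up Tori of Negative Area}\label{blowup}

Recall that the ordinary symplectic blow-up along a compact symplectic submanifold is performed by writing the symplectic form near it as a coupling form, and then blowing up each normal fiber in a unitarily invariant way \cite{mcblow}, \cite[Chapter 7]{ms}.

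\begin{defn}
Let $U$ be an open subset of a symplectic manifold $(M,\omega)$. A \emph{modification of $M$ supported in $U$} is a symplectic manifold obtained from $M$ by a finite sequence of ordinary symplectic blow-ups and deformations through symplectic forms, none of which affects the complement of some compact subset of $U$. The cohomology class of the form may change during the deformations.
\end{defn}

If $X$ is a modification of $\CC^m$, then $H^2_c(X)\cong H^2(X)$, so the numbers $c_1^j\cdot[\omega]^{m-j}$ are defined. Suppose that $X$ is supported in a ball $B$, and that $B$ is symplectically embedded in a manifold $M$ which is either compact or itself a modification of $\CC^m$. We can then transplant $X$ into $M$. The second cohomology of the result is $H^2(M)\oplus H^2_c(X)$, and products between the two summands vanish. The numbers $c_1^j\cdot[\omega]^{m-j}$ of $X$ are therefore simply added to those of $M$.

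\begin{thm}\label{main}
Let $m\geq3$, let $B\subset\CC^m$ be an open ball, and let $C$ be any real number. There is a modification $(X,\omega)$ of $\CC^m$ supported in $B$, whose centers are two points and finitely many disjoint $2$-tori, such that
$$c_1^j\cdot[\omega]^{m-j}>C\qquad\text{for } j=0,1,\ldots,m.$$
\end{thm}

\begin{proof}
\emph{Finding a torus.} Let $(Y,\omega_0)$ be a small blow-up of $\CC^m$ at two points of $B$, chosen so that lines $L_1$ and $L_2$ in the two exceptional divisors satisfy $\omega_0(L_1)=2\omega_0(L_2)$. Let $Y_B\subset Y$ be the blown-up ball. Since $c_1(L_i)=k$, the homology class $n(L_1-2L_2)$ has area $0$ and Chern number $-nk$. As $Y_B$ is simply connected and has dimension at least $6$, this class is represented by an embedding $\iota:T\to Y_B$, and $\iota^*\omega_0$ is exact.

We now use Gromov's $h$-principle for subcritical isotropic embeddings \cite[\S12.4]{em}. It says that an embedding of a compact manifold of dimension less than $m$ into a symplectic $2m$-manifold is isotopic to an isotropic one, provided that the symplectic form pulls back to an exact form and the differential is homotopic, through bundle monomorphisms, to an isotropic monomorphism. Here the complex bundle $\iota^*TY$ has rank at least $3$, and so contains a trivial complex subbundle of rank $2$. This gives an isotropic monomorphism. The required homotopy exists because the space of $2$-frames in $\RR^{2m}$ is $3$-connected. We may thus assume that $\iota$ is isotropic.

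The symplectic normal bundle of $\iota$ has complex rank $n$ and degree $-nk$, and so is isomorphic to that of $T\subset(W,\Omega^\flat_0)$. By Weinstein's isotropic neighborhood theorem \cite{weinstein}, we can identify a neighborhood of the torus in $Y_B$ with
$$\mathcal N=\{\,|p|<r,\ h<r\,\}\subset(W,\Omega^\flat_0)$$
for some $r>0$.

We next give the torus negative area, by a perturbation like that of \cite[Lemma 1.6]{gompf}. A multiple of the Poincar\'e dual of the first exceptional divisor is represented by a closed form $\beta$, compactly supported in $Y_B$, with $\int_T\beta=-k$. Then $\beta+k\sigma$ is exact on $\mathcal N$. After subtracting the differential of a cut-off primitive and decreasing $r$, we may assume that $\beta=-k\sigma$ on $\mathcal N$. Fix $a_0\in(0,r/2)$ so small that
$$\omega_a=\omega_0+a\beta$$
is symplectic for $|a|\leq a_0$. On $\mathcal N$, we have $\omega_a=\Omega^\flat_a$.

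\smallskip
\emph{The construction.} Let $N$ be any positive integer, and choose distinct points $z_1,\ldots,z_N$ in the disk $|p|<r$. Take $t\geq m$ large, and set $\eta=a_0/t$. The sets
$$\Phi_{z_i,\eta}(\mathcal B_t)=\{\,|p-z_i|\leq3\eta,\ h\leq a_0+4\pi\eta\,\}$$
are then disjoint, and are contained in $\mathcal N$. By \eqref{scale} and Proposition \ref{local}, we can remove each of them from $(Y,\omega_{a_0})$ and glue in a copy of $(\varpi_t^{-1}(\mathcal B_t),\eta\Omega_t)$, using the map $\Phi_{z_i,\eta}\circ\varpi_t$. Let $(X,\omega)$ be the resulting symplectic manifold.

\smallskip
\emph{Comparison with an ordinary blow-up.} Keep $\eta$ fixed, and repeat the construction with $\omega_{\eta t'}$ and $\Omega_{t'}$, for $0\leq t'\leq t$. This is possible because $\mathcal B_{t'}\subset\mathcal B_t$. We obtain a smooth family of symplectic manifolds which is constant outside a compact subset of $B$, and hence a deformation of $\omega$ to the form with $t'=0$. Subtracting a small positive multiple of the pull-back of $\beta$ is a further symplectic deformation. In each glued-in piece, it replaces $\mu$ by $\mu+c$ for a small constant $c>0$.

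Now let $\psi(\varrho)$ be non-decreasing, with $\psi=0$ for $\varrho\leq2$ and $\psi=1$ for $\varrho\geq3$. In the last term of \eqref{ansatz}, we replace $p$ by $P=G(\varrho)p$, where $G$ moves linearly from $1$ to $\psi$. This only affects the region $\varrho\leq3$, where $\tau_0=\omega_F$, and where the first term of \eqref{top} is therefore strictly positive. The second term stays non-negative. Indeed, $G$ is constant for $\varrho\leq 2$ and $\omega_F$ is Euclidean for $\varrho\geq1$, so
$$dP_1\wedge dP_2\wedge\omega_F^n=\left(G^2+2GG'|p|^2\right)\nu\wedge\omega_F^n\geq0 .$$
This deformation is thus symplectic as well.

On $\{\varrho<2\}$, the form has now become $\eta\,(\omega_F+d[(\mu+c)\vartheta])$. This is the ordinary blow-up of a coupling form along its zero section, which is a symplectic torus of area $\eta kc$ whose normal bundle has degree $-nk$. Blowing down all $N$ pieces gives a symplectic form on $Y$, described near each torus by $\eta$ times the form \eqref{ansatz} with data $(\tau^\flat,h+c,P)$. We deform it to $\omega_0$ by first returning $P$ to $p$, next undoing the perturbation by $\beta$, and finally scaling $\zeta$ down to zero. The first of these steps is symplectic by the computation just made. The other two are symplectic by \eqref{test} and \eqref{Lambda}, provided $c$ was chosen small enough. Hence $(X,\omega)$ is a modification of $\CC^m$ of the stated kind.

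\smallskip
\emph{The characteristic numbers.} Let $\varpi:X\to Y$ be the blow-down, and let $E_1,\ldots,E_N$ denote the new exceptional divisors, as well as their Poincar\'e duals. Then $H^2(X)$ is the direct sum of $\varpi^*H^2(Y)$ and the span of the $E_i$, and
$$c_1(X)=\varpi^*c_1(Y)-n\sum E_i,\qquad[\omega]=\varpi^*[\omega_{a_0}]-\epsilon\sum E_i,$$
where $\epsilon=\eta(t+1)=a_0(t+1)/t$. The first formula is the usual one for a blow-up in complex codimension $n+1$. The second holds because the two sides agree on the lines of Proposition \ref{local} and on the complement of the removed sets, into whose cohomology $H^2(Y)$ injects.

If $E$ is the exceptional divisor over a surface $T$ whose normal bundle has degree $d$, the standard relation in the cohomology of a projective bundle gives $(-E)^m=d$ and $(-E)^{m-1}\cdot\varpi^*\alpha=-\alpha(T)$ for $\alpha\in H^2$. Products of $E$ with two pulled-back classes of degree $2$ vanish. For each of our tori,
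$$d=-nk,\qquad c_1(Y)(T)=-nk,\qquad\omega_{a_0}(T)=-ka_0=-k\epsilon\,\frac t{t+1}.$$
Each torus therefore contributes
$$n^j\epsilon^{m-j}\left(jk+(m-j)\frac{kt}{t+1}-nk\right)=k\,n^j\epsilon^{m-j}\left(2-\frac{m-j}{t+1}\right)$$
to $c_1^j\cdot[\omega]^{m-j}$. Since $t\geq m$ and $\epsilon>a_0$, we conclude that
$$c_1(X)^j\cdot[\omega]^{m-j}\ \geq\ c_1(Y)^j\cdot[\omega_{a_0}]^{m-j}+Nk\,a_0^{m-j}.$$
Both $Y$ and $a_0$ were fixed before $N$ was chosen, so the theorem follows by taking $N$ large.
\end{proof}

\begin{rmk}
The same formulas give
$$\int_{E_i}\omega^{m-1}=k\,\epsilon^{m-1}\,\frac{n-t}{t+1}<0 .$$
So the canonical class of $X$ is a positive combination of exceptional classes, just as in \cite{hl}, but the $E_i$ have negative symplectic volume. In particular, they are not homologous to pseudo-holomorphic hypersurfaces for any compatible $J$. This cannot happen in dimension $4$, where the exceptional divisors are themselves the pseudo-holomorphic spheres that persist under deformation.
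\end{rmk}

\section{Spreading Out the Scalar Curvature}\label{spread}

To pass from Theorem \ref{main} to statements about metrics, we need to turn positivity of $\int s_H$ into pointwise positivity. A rough approximation lemma is enough for this, and we prove one by a corrugation in the manner of Nash \cite{nash}. In this section, $m\geq2$.

In Darboux coordinates $(x_1,y_1,\ldots,x_m,y_m)$, the Ricci form of the Hermitian connection is
$$\rho(v,v')={\textstyle\frac14}\tr\left[(\partial_vJ)J(\partial_{v'}J)\right]+{\textstyle\frac12}\,d(\operatorname{div}J)(v,v'),$$
where $(\operatorname{div}J)_j=\partial_iJ^i_j$; see \cite[\S2]{gst}. We have $s_H=2\sum\rho(\partial_{x_l},\partial_{y_l})$, and the matrix of $JJ_0$ is $-(g^{ij})$, where $J_0$ is the standard complex structure. Consequently,
\begin{equation}\label{sH}
s_H=-\partial_i\partial_j\,g^{ij}+\frac12\sum_{l=1}^m\tr\left[(\partial_{x_l}J)\,J\,(\partial_{y_l}J)\right].
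\end{equation}

\begin{lem}\label{approx}
Let $J$ be a compatible almost-complex structure on a connected symplectic manifold $(U,\omega)$ of dimension $2m\geq4$, and let $u$ be a compactly supported smooth function with $\int u\,\omega^m=0$. There is a compact set $K\subset U$ such that, for every $\delta>0$, some compatible $J'$ agrees with $J$ outside $K$ and satisfies
$$|s_H(J')-s_H(J)-u|<\delta .$$
\end{lem}

\begin{proof}
The form $u\,\omega^m$ has a compactly supported primitive. By a partition of unity, $u$ is therefore a finite sum of coordinate derivatives of functions with compact support in Darboux balls. Each of these functions is a difference of two squares of such functions. Since the terms can be treated successively, we may assume that $u=\pm\frac12\partial_y(\varphi^2)$, where $\varphi$ is compactly supported in a Darboux ball and $(x,y)=(x_1,y_1)$.

As $m\geq2$, there is a unit vector field $e$ on this ball which is orthogonal to $\nabla x$ and $J\nabla x$. Define a symmetric endomorphism $R$ by $Re=e$, $RJe=-Je$, and $R=0$ on the orthogonal complement of $e$ and $Je$. For small $\varepsilon>0$, let
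$$S=\varepsilon\varphi\,(\cos t\;R\pm\sin t\;JR),\qquad t=x/\varepsilon^2,$$
and let a dot denote the derivative with respect to the fast variable $t$. Then $S$ is symmetric, anticommutes with $J$, and satisfies
$$S\nabla x=0,\qquad\dot S=\pm JS,\qquad S^2=\varepsilon^2\varphi^2R^2,\qquad\tr S^2=2\varepsilon^2\varphi^2 .$$
The almost-complex structure $J_1=Je^S$ is compatible with $\omega$.

Because $S\nabla x=0$, passing from $J$ to $J_1$ does not change any component $g^{ij}$ with an index in the $x$-direction. The first term of \eqref{sH} therefore changes by $O(\varepsilon)$. The second term changes by $\frac12\varepsilon^{-2}\tr[\dot J_1J_1\partial_yJ_1]+O(\varepsilon)$. Since $\dot J_1=J\dot S+O(\varepsilon^3)$ and $S\dot S+\dot SS=0$, we have
\begin{align*}
\tr[\dot J_1J_1\partial_yJ_1]&=\tr\left[\dot S\,(1+S)\,(\partial_yJ+(\partial_yJ)S+J\partial_yS)\right]+O(\varepsilon^3)\\
&=\tr[\dot S\,\partial_yJ]\pm\tr[S\,\partial_yS]+O(\varepsilon^3).
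\end{align*}
Writing $\Xi=\frac12\tr[\dot S\,\partial_yJ]$, we conclude that
$$s_H(J_1)=s_H(J)+u+\varepsilon^{-2}\,\Xi+O(\varepsilon).$$

It remains to cancel the term involving $\Xi$. Note that $\Xi=O(\varepsilon)$ and $\ddot\Xi=-\Xi$. Let $D$ be the symplectic endomorphism which multiplies $\partial_x$ by $e^v$, multiplies $\partial_y$ by $e^{-v}$, and fixes the other coordinate vectors, where the function $v$ is defined by
$$e^{2v}g^{xx}=g^{xx}-\varepsilon^2\,\Xi .$$
Set $J'=DJ_1D^{-1}$. Then $J'-J_1=O(\varepsilon^3)$. Each $x$-derivative of this difference costs a factor $\varepsilon^{-2}$, and the other derivatives cost nothing. Up to $O(\varepsilon)$, the only resulting change in \eqref{sH} is thus
$$-\partial_x^2(-\varepsilon^2\,\Xi)=-\varepsilon^{-2}\,\Xi+O(\varepsilon).$$
Hence $s_H(J')=s_H(J)+u+O(\varepsilon)$, and $J'=J$ outside the support of $\varphi$.
\end{proof}

\begin{prop}\label{positive}
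Let $(U,\omega,J)$ be as in Lemma \ref{approx}. Suppose that $s_H$ is integrable, has positive integral, and is positive outside a compact subset of $U$. Then $J$ can be changed on a compact set so as to make $s_H$ positive everywhere.
\end{prop}

\begin{proof}
Choose a compactly supported cut-off function $0\leq\phi\leq1$ which equals $1$ wherever $s_H\leq0$ and satisfies $\int\phi\,s_H>0$. Let $c=\int\phi\,s_H/\int\phi$ and $u=\phi\,(c-s_H)$. Then $u$ has integral zero, and $s_H+u=(1-\phi)s_H+c\phi$ is positive everywhere. Apply Lemma \ref{approx}, enlarge $K$ to contain the support of $\phi$, and take $\delta$ smaller than the minimum of $s_H+u$ on $K$.
\end{proof}

\section{Negative Mass and Its Consequences}

We say that a connected symplectic manifold is \emph{standard at infinity} if it has exactly one end, and this end is symplectomorphic to $(\CC^m-\text{ball})/\varGamma$ for a finite group $\varGamma\subset\mathbf U(m)$ acting freely on the sphere. The first term of \eqref{mass} is then exactly the infimum of the mass among compatible metrics with $s_H>0$.

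\begin{prop}\label{infimum}
Let $(M^{2m},\omega)$ be standard at infinity, where $m\geq2$. A real number is the mass of an $\omega$-compatible ALE metric with positive, integrable Hermitian scalar curvature if and only if it is greater than
$$-\frac{c_1\cdot[\omega]^{m-1}}{(2m-1)\pi^{m-1}}.$$
The metric can be chosen to be K\"ahler outside a compact set.
\end{prop}

\begin{proof}
The condition is necessary by \eqref{mass}. For the converse, let $r$ be the Euclidean radius on the end, let $x=r^2/2$, and write the metric of the unit sphere as $\theta_0^2+g_{FS}$, where $\theta_0$ is its standard contact form. For any positive function $V(x)$, the metric
\begin{equation}\label{calabi}
g=\frac{dx^2}{V}+V\theta_0^2+2x\,g_{FS}
\end{equation}
is $\mathbf U(m)$-invariant and K\"ahler, with the standard K\"ahler form $d(x\theta_0)$. This is the Calabi ansatz \cite{hs}. If we write $V=2x-x^{1-m}G(x)$, then $G=0$ gives the Euclidean metric, and in general
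$$s=x^{1-m}G''.$$

Take $G=cx+1/x$ for large $x$. The scalar curvature of the end is then positive and integrable. To leading order, $g$ differs from the Euclidean metric by the trace-free tensor $\frac c2\,x^{1-m}(dr^2-r^2\theta_0^2)$, whose divergence has radial component $c\,x^{1-m}/r$. The mass is therefore
$$\mass=\frac{2^{m-2}\,c}{(2m-1)|\varGamma|},$$
and we choose $c$ so that this is the prescribed number. Extend the complex structure from a neighborhood of infinity to a compatible $J$ on $M$. Our hypothesis and \eqref{mass} show that $\int_Ms_H\,dv_g>0$. Proposition \ref{positive} now makes $s_H$ positive without changing the mass.
\end{proof}

\begin{thm}[Failure of the Positive Mass Theorem]\label{negative}
Let $m\geq3$. Every real number is the mass of some AE almost-K\"ahler manifold of dimension $2m$ with $s_H>0$ everywhere. The manifold can be taken to be a modification of $\CC^m$, and the metric to be K\"ahler outside a compact set.

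Moreover, there is a modification of $\CC^m$ with a compatible metric which is exactly Euclidean outside the unit sphere, and has $s_H>0$ everywhere inside it.
\end{thm}

\begin{proof}
The first assertion follows from Theorem \ref{main}, with $j=1$, and Proposition \ref{infimum}.

For the second, choose a modification $X$ with $c_1\cdot[\omega]^{m-1}>0$ which is supported in the ball of radius $\frac12$. Let $G$ be a smooth function which vanishes for $x\geq\frac12$ and has $G''>0$ for $x<\frac12$. Use \eqref{calabi} near and outside the unit sphere, and extend this to a compatible metric on $X$. The mass is zero, so \eqref{mass} gives $\int s_H\,dv_g>0$. Now apply Proposition \ref{positive} to the open region inside the unit sphere.
\end{proof}

Neither negative mass nor the second phenomenon can occur when $m=2$ and the symplectic manifold is standard at infinity with $\varGamma=\{1\}$. Such a manifold is a blow-up of $\CC^2$ by McDuff's theorem \cite{mcrules}, and so satisfies \eqref{sign}, as explained in \cite{leb}. The positive mass theorem for Hermitian scalar curvature thus holds in dimension $4$, and in no higher dimension.

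McDuff's theorem also implies that a symplectic filling of the unit sphere in $\CC^2$ has at most the volume of the unit ball. This too is special to dimension $4$.

\begin{cor}\label{volume}
For every $m\geq3$, there are compact connected symplectic $2m$-manifolds of arbitrarily large volume which coincide with the closed unit ball of $\CC^m$ near their boundary.
\end{cor}

\begin{proof}
Let $X$ be a modification supported in the open unit ball. Subtracting the differential of a cut-off Liouville form from $\omega$ gives a compactly supported representative of $[\omega]$. Stokes' theorem then shows that the region inside the unit sphere has volume $(\pi^m+[\omega]^m)/m!$. Now use Theorem \ref{main}, with $j=0$.
\end{proof}

In fact, there is no relation at all between this excess volume and the topological term in the mass.

\begin{cor}
If $m\geq3$, every pair of real numbers occurs as the pair $(c_1\cdot[\omega]^{m-1},[\omega]^m)$ of some modification of $\CC^m$.
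\end{cor}

\begin{proof}
Theorem \ref{main} gives a pair $(a,b)$ with $a,b>0$, and the blow-up of a point gives a pair $(-a',-b')$ with $a',b'>0$. Place copies of the first example in disjoint balls, with their symplectic forms multiplied by constants $\eta_i>0$. This produces the pair $(ax,by)$, where $x=\sum\eta_i^{m-1}$ and $y=\sum\eta_i^m$. By varying the number of copies and the $\eta_i$, we obtain every $(x,y)$ with $x>0$ and $0<y<x^{m/(m-1)}$. Adding copies of the second example in the same way, we obtain $(ax-a'x',\,by-b'y')$. Now choose $y,y'>0$ to give the desired second entry, and then choose $x,x'$ large to give the desired first entry.
\end{proof}

We finally turn to compact manifolds. Recall that a compact symplectic manifold is \emph{uniruled} if it has a non-zero genus-zero Gromov--Witten invariant with a point constraint, in a non-zero homology class. This property is unchanged by deformations. By a theorem of Hu, Li, and Ruan \cite{hlr}, it holds for a symplectic blow-up if and only if it holds for the original manifold.

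\begin{thm}\label{compact}
Let $(M,\omega)$ be a compact connected symplectic manifold of dimension $2m\geq6$, and let $U\subset M$ be a non-empty open set. Then $M$ has a modification $(\widetilde M,\tilde\omega)$ supported in $U$ such that
$$c_1^j\cdot[\tilde\omega]^{m-j}>0\qquad\text{for } j=0,1,\ldots,m,$$
and such that some $\tilde\omega$-compatible metric has $s_H>0$ everywhere. The manifold $\widetilde M$ has the same fundamental group as $M$, and is uniruled only if $M$ is.
\end{thm}

\begin{proof}
Apply Theorem \ref{main} to a Darboux ball in $U$, with $C$ larger than the absolute values of all the numbers $c_1^j\cdot[\omega]^{m-j}$ of $M$. The inequalities follow from the additivity noted in \S\ref{blowup}. Every compatible metric on $\widetilde M$ then has $\int s_H\,dv_g>0$, so Proposition \ref{positive} provides one with $s_H>0$. Blow-ups and deformations do not change the fundamental group, and the last claim follows from \cite{hlr}.
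\end{proof}

\begin{cor}
In every dimension $2m\geq6$, there are simply connected compact almost-K\"ahler manifolds of positive Hermitian scalar curvature which are not uniruled.
\end{cor}

\begin{proof}
Let $M$ be a smooth hypersurface of degree at least $m+2$ in $\CP_{m+1}$. It is simply connected, and its canonical bundle has a non-zero section. No rational curve passes through a very general point of $M$, so $M$ is not uniruled. Now apply Theorem \ref{compact}.
\end{proof}

All of our examples are blow-ups, and the argument depends on this. It does not decide whether a compact symplectic $6$-manifold with $c_1\cdot[\omega]^2>0$ must contain at least one pseudo-holomorphic sphere for every compatible $J$.

\end{document}
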